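\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Surface Exponents of Logarithmic Conformal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which surface exponents are compatible with the bulk and boundary
expansions of the two-point function of a Jordan cell, for any rank and in any
dimension. Exponents are counted with their Jordan ranks. Separated sequences of
density below $1/2$ are excluded, while every separated sequence of density at
least $1$ occurs if the bulk spectrum is dense enough. Both constants are sharp.
For logarithmic generalized free fields of generic dimension, density at least
$1$ is necessary and sufficient.
\end{abstract}

\section{Introduction}

It has been known since the work of Gurarie \cite{Gur} that the dilatation
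operator of a conformal field theory need not be diagonalizable. The fields then
form Jordan cells and their correlators contain logarithms. Such theories can be
formulated in any dimension and describe polymers, percolation and quenched
disorder \cite{HPV}. They are not unitary, so arguments based on positivity do
not apply to them.

A boundary brings new critical exponents, the dimensions of the boundary
operators \cite{Cardy}. Moghimi-Araghi and Rouhani \cite{MR} showed that symmetry
fixes the two-point functions of a rank-two cell in a half-space up to three
functions of one cross ratio. They left open which sets of surface exponents are
possible. Boundary correlators have since been found in particular
two-dimensional models \cite{KW,Ish,GR}, most recently in critical loop models
\cite{DJNS,JSW}.

In any dimension, the unknown functions must admit both a bulk and a boundary
operator expansion. This gives a crossing equation \cite{MO,LRR}. The general
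results closest to ours are those of Maz\'a\v{c}, Rastelli and Zhou \cite{MRZ} and
of Kaviraj and Paulos \cite{KP}. They use the blocks with mean-field dimensions as
a basis, and obtain solutions whose spectra consist of the mean-field towers and
one further operator. A family joining the Neumann and Dirichlet conditions is also
solved in \cite{MRZ}, and other spectra have been studied numerically
\cite{GLMR,KKT}. For the related equation on a line, it is argued in \cite{GPS}
that one tower of operators can absorb all the constraints. We know of no earlier
criterion for solvability with arbitrarily prescribed spectra.

In this paper we give such criteria, for cells of any rank in any dimension
$d\geq2$. They involve the number $D$ of surface exponents per unit interval, a
Jordan cell of rank $m$ being counted $m$ times. Section 2 sets up the equation.
In section 3 we show that it can be solved whenever $D\geq1$ and the bulk spectrum
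is at least as dense as the mean-field one, with any finite set of amplitudes
prescribed. In section 4 we show that it cannot be solved if $D<1/2$, and that
neither constant can be improved. Finally we turn to logarithmic generalized free
fields, where the answer is complete: the possible spectra are exactly those with
$D\geq1$. The idea of classifying pairs of spectra by density is taken from
Fourier uniqueness theory \cite{KNS}. Our tools are the Abel transform \cite{Koo}
and classical theorems of Bernstein, P\'olya and Carlson \cite{Boas,Tit}.

\section{Arbitrary Dimensions}

We work in the half-space $y>0$. Let $\Phi$ be a cell of $R$ bosonic scalar
primaries, with values in $V=\mathbb{R}^R$. Its dimension matrix is $M=\Delta+N$,
where $\Delta$ is real and $N^{R-1}\neq0=N^R$. A conformal map with local scale
factor $\Omega$ multiplies $\Phi$ by $\Omega^{-M}$. If it preserves the half-space,
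it multiplies $y$ by $\Omega$. Thus $(2y)^M\Phi$ is invariant, and
\begin{equation}
\langle\Phi({\bf r}_1)\otimes\cdots\otimes\Phi({\bf r}_n)\rangle
=\prod_{i=1}^n(2y_i)^{-M_i}\,H_n ,
\label{npt}
\end{equation}
where $M_i$ acts on the $i$-th factor and $H_n$ is an invariant function of the
points. For $R=2$ and $n\leq2$ this is the form found in \cite{MR}; see also
\cite{MRS}. Here $H_1$ is constant, and $H=H_2$ is a symmetric tensor depending on
$\xi=|{\bf r}_1-{\bf r}_2|^2/4y_1y_2$. Without the boundary the two-point function
is $|{\bf r}_1-{\bf r}_2|^{-2M_1}g$, where $g$ is symmetric and nondegenerate and
$M_1g=M_2g$ \cite{HPV}. The identity operator therefore contributes $\xi^{-M_1}g$
to $H$.

The conformal blocks of both channels \cite{MO,LRR} belong to the family
\begin{equation}
f_z(x)=(x/4)^z\,{}_2F_1(z+\alpha,z+\beta;2z+1-2\kappa;-x).
\end{equation}
Put $\mu=(d-1)/2$. A boundary primary of dimension $z$ contributes $S_z$ and a bulk
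primary of dimension $2z$ contributes $B_z$, where
\begin{equation}
\begin{aligned}
S_z&=f_z(1/\xi), & \kappa&=\mu, & \alpha&=0,\quad\beta=1-d/2,\\
B_z&=\xi^{-(M_1+M_2)/2}f_z(\xi), & \kappa&=d/4, & \alpha&=-\beta=(M_1-M_2)/2.
\end{aligned}
\end{equation}
An exchanged cell of rank $m$ obeys the same Casimir equation with $z$ replaced by
a matrix. As in \cite{HPV}, it contributes the $z$-derivatives of order less than
$m$. The crossing equation is thus
\begin{equation}
H=\xi^{-M_1}g+\sum_j\sum_{k<m'_j}\partial_z^kB_{\lambda'_j}\,b_{jk}
=a_0+\sum_j\sum_{k<m_j}\partial_z^kS_{\lambda_j}\,a_{jk},
\label{cross}
\end{equation}
with $a_0=H_1\otimes H_1$. Several cells may share an exponent, in which case $m_j$
or $m'_j$ is the largest of their ranks. There is no positivity condition, so the
unknown amplitudes $a_{jk}$ and $b_{jk}$ are arbitrary real symmetric tensors.

We call $\Lambda=\{(\lambda_j,m_j)\}$ the surface spectrum and
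$\Lambda'=\{(\lambda'_j,m'_j)\}$ the bulk spectrum. Throughout, the exponents are
real and increasing, have no finite accumulation point, and avoid the poles of the
blocks. The ranks are bounded, and $\lambda'_j>0$. A spectrum is \emph{regular} if
the gaps between its exponents are bounded away from zero and the density
\begin{equation}
D=\lim_{t\to\infty}\frac1t\sum_{\lambda_j\leq t}m_j
\end{equation}
exists. The density of $\Lambda'$ is denoted $D'$. The mean-field tower of bulk
dimensions $2\Delta+2n$ has $D'=1$. By a \emph{solution} we mean amplitudes which
satisfy (\ref{cross}) for $\xi>0$ and obey
\begin{equation}
\|(a,b)\|_s=\sum|a_{jk}|s^{\lambda_j}+\sum|b_{jk}|s^{\lambda'_j}<\infty
\qquad\text{for all }0<s<1 .
\label{norm}
\end{equation}
The estimate that follows shows that this is just absolute convergence of both
series at every $\xi>0$.

Write $x=4w/(1-w)^2$, which maps the disc $|w|<1$ conformally onto
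$\mathbb{C}\setminus(-\infty,-1]$. With $\theta=x\partial_x$, the hypergeometric
equation reads
\begin{equation}
\big[\theta(\theta-2\kappa)+x(\theta+\alpha)(\theta+\beta)\big]f_z=z(z-2\kappa)f_z .
\label{ode}
\end{equation}
In terms of $w\partial_w$ its leading term is $(w\partial_w)^2$, and its
coefficients are holomorphic in the disc. We remove the first-order term by setting
$f_z=w^\kappa P(w)u$, where $P$ is holomorphic, free of zeros and independent of
$z$, with $P(0)=1$. This gives $(w\partial_w)^2u=[(z-\kappa)^2+Q(w)]u$, with
$Q=\sum_{k\geq1}Q_kw^k$ holomorphic in the disc. Hence
\begin{equation}
f_z=P(w)\,w^z\sum_{n\geq0}c_n(z)w^n,\qquad c_0=1,\qquad
n(n+2z-2\kappa)c_n=\sum_{k=1}^nQ_kc_{n-k},
\label{series}
\end{equation}
which is the Harish-Chandra series \cite{Koo}. Fix $s<1$, let $\re z\geq\kappa$,
and put $T_n=\sum_{k\leq n}|c_k|s^k$. Since $|Q_k|s^k\leq C$, we have
$|c_n|s^n\leq CT_{n-1}/(n|n+2z-2\kappa|)$. This first gives
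$T_n\leq\prod_k(1+C/k^2)$. Dominated convergence then shows that
\begin{equation}
\sum_{n\geq1}|c_n(z)|s^n\quad\text{is bounded for }\re z\geq\kappa
\text{ and tends to }0\text{ as }|z|\to\infty .
\label{est}
\end{equation}
The estimate is uniform for $\alpha,\beta$ in compact sets. By Cauchy's formula it
also controls $z$-derivatives and matrix values of the parameters. Each series in
(\ref{cross}) therefore converges locally uniformly on the universal cover of its
own punctured $w$-disc. In particular both converge on the cut plane
$U=\mathbb{C}\setminus(-\infty,0]$, which in either channel corresponds to the slit
disc $|\arg w|<\pi$.

The series (\ref{series}) can be inverted. If $z\geq\kappa$ and $h$ is holomorphic
in the disc, then
\begin{equation}
P(w)\,w^zh(w)=\sum_{n\geq0}e_nf_{z+n},\qquad\sum_n|e_n|s^n<\infty\quad
\text{for all }s<1.
\label{invert}
\end{equation}
Indeed, fix $s$ and use the norm $\sum|e_n|s^n$. For large $z$, the map from $(e_n)$
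to the Taylor coefficients of $h$ differs from the identity by an operator of norm
at most $1/2$, by (\ref{est}). For smaller $z$ one first subtracts finitely many
blocks. The $e_n$ are determined recursively, so they do not depend on $s$. We also
see that $\sum|e_n|s^n\leq2$ when $h=1$ and $z$ is large enough, depending on $s$.

\section{Dense Spectra}

We begin with two classical facts. For a regular spectrum with positive exponents,
let $L(z)=\prod_j(1-z^2/\lambda_j^2)^{m_j}$, and surround the zeros by disjoint
discs of a fixed small radius. For every $\eta>0$ there is a $C$ such that
\begin{equation}
C^{-1}e^{\pi D|\im z|-\eta|z|}\leq|L(z)|\leq Ce^{\pi D|\im z|+\eta|z|}.
\label{L}
\end{equation}
The upper bound holds everywhere and the lower bound holds outside the discs
\cite[Ch.~II]{Levin}. Multiple zeros reduce to simple ones, because splitting them
slightly changes $|L|$ outside the discs by at most a power of $|z|$.

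The second fact is a form of Bernstein's theorem, which we prove since we need it
with multiplicities. Let $F$ be holomorphic for $\re z\geq t_0$, with
$|F(z)|\leq Ce^{b|\im z|}$ and $b<\pi D$. Then, for $0<s<s_1<1$,
\begin{equation}
F^{(k)}(\lambda_j)=O(s^{\lambda_j})\ \ (k<m_j)\quad\Longrightarrow\quad
F(t)=O(s_1^t)\ \ (t\to+\infty).
\label{bern}
\end{equation}
Take $s<s_2<s_1$ and consider $s_2^{-z}F(z)/L(z)$. By (\ref{L}) and Cauchy's
estimates, its principal part at $\lambda_j$ has coefficients
$O((s/s_2)^{\lambda_j}e^{\eta\lambda_j})$. For small $\eta$ the sum of these
principal parts converges and is bounded outside the discs. Subtracting it leaves a
holomorphic function of exponential type. Since $b<\pi D$, this function is bounded
on the rays $\arg(z-t_0)=\pm\vartheta$ when $\vartheta<\pi/2$ is close to $\pi/2$.
By the Phragm\'en--Lindel\"of principle it is bounded between them. Thus
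$|F(z)|\leq Cs_2^{\re z}|L(z)|$ in this sector, outside the discs. Using (\ref{L}),
and the maximum principle inside the discs, we obtain (\ref{bern}).

Now let $\Lambda$ and $\Lambda'$ be regular, with $D\geq1$ and $D'\geq1$. The
amplitudes obeying (\ref{norm}) form a Fr\'echet space. On it we define
\begin{equation}
T(a,b)=\sum\partial_z^kS_{\lambda_j}\,a_{jk}-\sum\partial_z^kB_{\lambda'_j}\,b_{jk}.
\end{equation}
This is a continuous map into the space ${\cal O}(U)$ of holomorphic functions on
$U$. We shall show that it is onto. We may discard finitely many exponents, so we
assume that all of them exceed $\kappa+1$. We first take $R=1$ and allow complex
amplitudes.

The proof goes through the dual space. Let $J=[-\infty,0]$ be the complement of $U$
in the Riemann sphere. A continuous functional $\omega$ on ${\cal O}(U)$ is given by
a measure on a compact set $K\subset U$. Taking its Cauchy transform, we can write
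\begin{equation}
\omega(F)=\frac1{2\pi i}\oint F(\xi)\varphi(\xi)\,d\xi ,
\label{dual}
\end{equation}
where $\varphi$ is holomorphic outside $K$, $\varphi(\infty)=0$, and the contour
surrounds $K$ in $U$. Conversely, every $\varphi$ holomorphic near $J$ and vanishing
at infinity defines a functional, and this functional determines $\varphi$ near $J$.
The norm of $\omega\circ T$ dual to $\|\cdot\|_s$ is
\begin{equation}
|\omega|_s=\sup_{j,k}\Big\{s^{-\lambda_j}|\omega(\partial_z^kS_{\lambda_j})|,\
s^{-\lambda'_j}|\omega(\partial_z^kB_{\lambda'_j})|\Big\}.
\end{equation}

The main step is to show that if $|\omega|_s<\infty$, then $\varphi$ continues to a
neighbourhood of $J$ which depends only on $s$. We treat the two channels together.
The block is $x^{-\nu}f_z(x)$, with $(x,\nu)=(1/\xi,0)$ for the surface and
$(x,\nu)=(\xi,\Delta)$ for the bulk. By (\ref{series}) and (\ref{est}), the function
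$F(z)=\omega(x^{-\nu}f_z)$ is $O(e^{b|\im z|})$ for $\re z\geq\kappa$, where
\[
b=\max_K|\arg w|<\pi .
\]
Both densities are at least $1$, so (\ref{bern}) applies and $F(t)=O(s_1^t)$ for
every $s_1\in(s,1)$. Now use (\ref{invert}) with $h=1$ and $z=\nu+n$. Putting
$\tilde P=(w/x)^\nu P$, which is holomorphic and free of zeros in the disc, we find
for large integers $n$
\begin{equation}
\frac1{2\pi i}\oint_{|w|=\rho}w^n\tilde P(w)\,\varphi(\xi(w))\,\xi'(w)\,dw
=\omega(\tilde Pw^n)=\sum_ke_kF(\nu+n+k)=O(s_1^n).
\end{equation}
Here $\rho<1$ is close to $1$. The contour of (\ref{dual}) could be replaced by a
circle because the integrand is holomorphic along the slit and at $w=0$.

The left-hand side is the coefficient of $w^{-n-1}$ in the Laurent series of
$\tilde P\varphi\,\xi'$. That series therefore converges for $s<|w|<1$, and
$\varphi$ continues to this annulus. In the surface channel the annulus surrounds
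the segment $[-1,0]$, and in the bulk channel it surrounds $[-\infty,-1]$. These two
segments cover $J$. Let $J_\delta$ be the $\delta$-neighbourhood of $J$ in the
spherical metric. We have found a small $\delta=\delta(s)$ such that $\varphi$
continues to the disc of radius $3\delta$ around each point of $J$. The continuations
agree, since the overlap of two such discs is connected and meets $J$. Hence
$\varphi$ is holomorphic on $J_{3\delta}$. If $\omega\circ T=0$, we can let
$s\to0$. Then $\varphi$ is entire and vanishes at infinity, so $\omega=0$.

We next make this quantitative. Let $\|\varphi\|_\delta$ be the supremum of
$|\varphi|$ on $J_\delta$. The functionals with $|\omega|_s<\infty$ form a Banach
space with the norm $\|\varphi\|_\delta+|\omega|_s$. Each of them has
$\|\varphi\|_{2\delta}<\infty$, so the closed graph theorem gives
\begin{equation}
\|\varphi\|_{2\delta}\leq C\big(\|\varphi\|_\delta+|\omega|_s\big).
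\label{graph}
\end{equation}
The first term on the right can be dropped, at the cost of enlarging $C$. Otherwise
there would be a sequence with $\|\varphi_n\|_{2\delta}=1$ and $|\omega_n|_s\to0$.
By Montel's theorem a subsequence converges uniformly on $J_\delta$. Its limit
satisfies $\omega\circ T=0$ and so vanishes, which contradicts (\ref{graph}).
Taking $\partial J_\delta$ as the contour in (\ref{dual}), we arrive at
\begin{equation}
|\omega(F)|\leq C_s\,|\omega|_s\max_{\partial J_\delta}|F|
\end{equation}
for all $F\in{\cal O}(U)$ and all $\omega$ with $|\omega|_s<\infty$.

By the Hahn--Banach theorem, every $F$ with $\max_{\partial J_\delta}|F|\leq1/C_s$
lies in the closure of the image of the ball $\|(a,b)\|_s\leq1$. So the closure of
the image of every neighbourhood of zero is a neighbourhood of zero. A continuous
linear map of Fr\'echet spaces with this property is onto; this is the second half
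of the proof of the open mapping theorem \cite[Thm.~2.11]{Rud}. The case $R=1$ is
settled.

For general $R$, let $V_l\subset V\otimes V$ be spanned by the images of all products
of $l$ factors $N_1$ or $N_2$. Then $V_0=V\otimes V$ and $V_{2R-1}=0$. The difference
between $B_z$ and the scalar block maps $V_l$ into $V_{l+1}$. Given a holomorphic $F$
with values in $V_l$, we solve the scalar problem for each of its components. The
error is holomorphic on $U$ and has values in $V_{l+1}$. After $2R-1$ such steps there
is no error, so $T$ is onto. Moreover $T$ commutes with the exchange of the two factors
and with complex conjugation. If $F$ is real and symmetric for $\xi>0$, averaging makes
the amplitudes real and symmetric.

To solve (\ref{cross}) we take $F=\xi^{-M_1}g-a_0$. Finitely many terms with given
amplitudes can be included in $F$, since removing their exponents does not change the
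densities. The solutions with these given amplitudes form a closed affine subspace of
the Fr\'echet space. Any further amplitude can also be prescribed, so it vanishes only
on a nowhere dense part of this subspace. By Baire's theorem there is a solution in
which none of them vanishes. We have proved:

\medskip\noindent
{\bf (A)} \emph{Let $d\geq2$, $R\geq1$ and $\Delta\in\mathbb{R}$, and let $\Lambda$ and
$\Lambda'$ be regular with $D\geq1$ and $D'\geq1$. Prescribe $a_0$ and any finite set of
amplitudes. Then (\ref{cross}) has a solution with these values, in which all the other
amplitudes are nonzero.}
\medskip

Thus every listed exponent can be made to occur with exactly its listed rank. Solutions
also exist for irregular or infinitely dense spectra which contain such regular ones,
since the extra amplitudes can be set to zero. Kogan and Wheater observed in a
two-dimensional example that boundary operators may or may not be logarithmic
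\cite{KW}. By (A), crossing alone imposes no relation between the two kinds of rank. A
bulk cell of any rank can have only ordinary boundary operators, and an ordinary field
can have boundary cells of any rank.

\section{Sparse Spectra}

In this section $R\geq2$ and $\Delta\neq0,-1,-2,\ldots$. The surface spectrum is
regular, while the bulk spectrum need not be. The tensors $N_1^kg$ with $k<R$ are
linearly independent. Hence there are linear forms $\epsilon_0,\epsilon_1$ on
$V\otimes V$ with
\begin{equation}
\epsilon_0(\xi^{-M_1}g)=\xi^{-\Delta},\qquad
\epsilon_1(\xi^{-M_1}g)=-\xi^{-\Delta}\log\xi .
\label{forms}
\end{equation}

Suppose that a solution exists. We first turn its surface blocks into exponentials by
the Abel transform. Put $\xi=\sinh^2(\sigma/2)$, so that $w=e^{-\sigma}$ in the surface
channel. Choose an integer $l\geq1$ with $\lambda_j+l>\mu$ for all $j$ and
$\Delta+l>\mu$, and define
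\begin{equation}
{\cal W}F(\xi)=\frac{4^\mu}{\Gamma(\mu)}\int_\xi^\infty F^{(l)}(\xi')(\xi'-\xi)^{\mu-1}d\xi' .
\end{equation}
With $\gamma(z)=\Gamma(z-\mu)/\Gamma(z)$ we have
\begin{equation}
{\cal W}(4\xi)^{-z}=\gamma(z)\,\partial_\xi^l(4\xi)^{\mu-z},\qquad
{\cal W}S_z=\gamma(z)\,\partial_\xi^le^{-(z-\mu)\sigma}.
\label{abel}
\end{equation}
The first formula is a beta integral. The second follows by applying it term by term at
large $\xi$, and using
$(4\xi)^{-\zeta}{}_2F_1(\zeta,\zeta+\frac12;2\zeta+1;-1/\xi)=e^{-\zeta\sigma}$. Thus
${\cal W}H=\partial_\xi^lA$, where
\begin{equation}
A(\sigma)=\sum_{j,k}a_{jk}\,\partial_z^k\big[\gamma(z)e^{-(z-\mu)\sigma}\big]_{z=\lambda_j}
=\sum_jp_j(\sigma)e^{-\zeta_j\sigma},\qquad\zeta_j=\lambda_j-\mu .
\label{A}
\end{equation}
This series converges for $\re\sigma>0$, and $p_j$ is a polynomial of degree less than
$m_j$. If $\lambda_j$ is a pole of $\gamma$, we use the regular part of the Laurent series
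in (\ref{A}). This raises the degree of finitely many $p_j$ by one and affects nothing
below. From now on $L$ is formed from the positive $\zeta_j$.

On the strips $0<\pm\im\sigma<\pi$ the variable $\xi$ avoids $0$ and $(-\infty,-1]$. The
bulk expansion therefore continues $H$ to the whole of each strip. Substituting
$\xi'=\xi(\sigma+t)$ gives
\begin{equation}
{\cal W}H=\frac{4^\mu}{2\Gamma(\mu)}\int_0^\infty H^{(l)}\big(\xi(\sigma+t)\big)
\Big[\sinh\frac t2\,\sinh\Big(\sigma+\frac t2\Big)\Big]^{\mu-1}\sinh(\sigma+t)\,dt .
\end{equation}
The bracket does not vanish in the strips, and the surface expansion ensures locally
uniform convergence at large $t$. So ${\cal W}H$ continues to both strips. Integrating $l$
times with $d\xi=\frac12\sinh\sigma\,d\sigma$, we see that $A$ does too.

We now show that $A$ cannot continue to any horizontal strip of width greater than
$2\pi D$. Suppose that it does. The first step is the argument behind P\'olya's gap
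theorem. We leave aside the finitely many terms with $\zeta_j\leq0$, which are entire. Let
$L_j$ be the product of $L$ with the principal part of $1/L$ at $\zeta_j$. It is entire,
equals $1+O((z-\zeta_j)^{m_j})$ near $\zeta_j$, and vanishes to order $m_i$ at every other
$\zeta_i$. By (\ref{L}),
\[
|L_j(z)|\leq Ce^{\eta\zeta_j}e^{\pi D|\im z|+\eta|z|}
\]
with $C$ independent of $j$. The Borel transform $\beta_j$ of $L_j$ is then
$O(e^{\eta\zeta_j})$ on the contour at distance $2\eta$ from the segment
$[-i\pi D,i\pi D]$, and $L_j(z)=\frac1{2\pi i}\oint\beta_j(t)e^{zt}dt$ \cite[Ch.~5]{Boas}.
Integrating (\ref{A}) term by term for large $\re\sigma$, we get
\begin{equation}
p_j(\sigma)e^{-\zeta_j\sigma}=\frac1{2\pi i}\oint\beta_j(t)A(\sigma-t)\,dt .
\end{equation}
For small $\eta$ this identity continues along the whole midline of the strip. On any
bounded interval of the midline, however far to the left, the right-hand side is
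$O(e^{\eta\zeta_j})$. The degrees of the $p_j$ are bounded, so their coefficients decrease
faster than any exponential of $\zeta_j$. The same holds for the $a_{jk}$, since
(\ref{A}) relates the two by a triangular system and $\gamma(z)\sim z^{-\mu}$.

Such rapid decrease is incompatible with the bulk logarithm. Let $\Theta$ denote
continuation twice around $\xi=0$. For the surface blocks, the local exponents of
(\ref{ode}) at $\xi=0$ are $0$ and $1-d/2$, whatever the value of $z$. Hence
$(\Theta-1)S_z$ vanishes for odd $d$, and is a multiple of the regular solution for even
$d$. In either case it is holomorphic for $|\xi|<1$. Along a fixed path $S_z$ is
$O(e^{C|z|})$, by Gronwall's inequality for the pair $(S_z,\partial_\xi S_z/z)$. The
surface series can therefore be continued term by term around a small circle, and
$(\Theta-1)H$ is holomorphic at $\xi=0$. But the bulk expansion and (\ref{forms}) give
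\begin{equation}
(\Theta-1)\,\epsilon_1(H)=-\xi^{-\Delta}\Big[(e^{-4\pi i\Delta}-1)\log\xi
+4\pi i\,e^{-4\pi i\Delta}+o(1)\Big]
\end{equation}
as $\xi\to0$. This can be holomorphic only for $\Delta=0,-1,-2,\ldots$, and we have a
contradiction.

Since $A$ does continue to a strip of width $\pi$, it follows that $D\geq1/2$.

The same argument excludes some spectra with density close to $1$. Take $\lambda_0>\mu$
and an odd integer $p\geq3$. Consider the exponents $\lambda_0+n$, each of rank one, where
$n\geq1$ is not divisible by $p$. Their density is $1-1/p$. The function
$\tilde A=e^{(\lambda_0-\mu)\sigma}A$ then satisfies
\begin{equation}
\tilde A(\sigma)=-\sum_{0<|k|\leq(p-1)/2}\tilde A(\sigma+2\pi ik/p).
\end{equation}
For $|\im\sigma|<\pi/p$, all the arguments on the right lie in the two strips. So $A$
continues to the whole strip $|\im\sigma|<\pi$. Its width exceeds $2\pi D$, and hence no
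solution exists.

On the other hand, the value $1/2$ is attained. With $w=e^{-\sigma}$ and $\lambda_0>\mu$,
take
\begin{equation}
H=w^{\lambda_0}\,\Pi(w^2)\,(1-w^2)^{-2M_1}g ,
\end{equation}
where $\Pi$ is a polynomial whose coefficients are real polynomials in $N_1$. In the
surface channel the operator in (\ref{ode}) is
$\partial_\sigma^2+(d-1)\coth\sigma\,\partial_\sigma$, so $w^{-z}S_z$ is even in $w$. By
(\ref{invert}), $H$ has a convergent expansion in the blocks $S_{\lambda_0+2n}$, without
derivatives. For the bulk channel we note that
\[
\xi^{M_1}H=w^{\lambda_0}\Pi(w^2)\big[16w^2(1+\xi)\big]^{-M_1}g
\]
is holomorphic for $|\im\sigma|<\pi$. As $1-w^2$ is a local coordinate at $\sigma=0$, we
can choose $\Pi$ so that this function equals $g+O(\sigma^d)$. The strip is the unit disc
of $t=\tanh(\sigma/4)$, and the disc variable of the bulk channel is $t^2$. Also $M_1=M_2$
on the values of $H$, so that $B_z=\xi^{-M_1}f_z$ with $\alpha=\beta=0$. Applying
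(\ref{invert}) to the parts of $\xi^{M_1}H-g$ that are even and odd in $t$ gives a
convergent bulk expansion, with dimensions $d,d+1,d+2,\ldots$. Collecting these results:

\medskip\noindent
{\bf (B)} \emph{Let $d\geq2$, $R\geq2$ and $\Delta\neq0,-1,-2,\ldots$. If the surface
spectrum is regular with $D<1/2$, then (\ref{cross}) has no solution, whatever the bulk
spectrum. There are solutions with $D=1/2$. There are also regular surface spectra, with
$D<1$ arbitrarily close to $1$, which admit no solution for any bulk spectrum.}
\medskip

The condition $D\geq1$ in (A) is therefore optimal. For $1/2\leq D<1$ the density alone
does not decide the question unless more is known about the bulk theory.

\section{Application to Generalized Free Fields}

The logarithmic generalized free field is the bulk theory whose correlators follow from
$|{\bf r}_1-{\bf r}_2|^{-2M_1}g$ by Wick's theorem \cite{HPV}. We take $R\geq2$ and
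$2\Delta\notin\mathbb{Z}$. Apart from the identity, the scalar primaries in
$\Phi\times\Phi$ have dimension matrices $M_1+M_2+2n$. The bulk sum in (\ref{cross}) thus
runs over the blocks $B_z$ with $z=(M_1+M_2)/2+n$. These are regular at $\xi=0$, so for
any boundary condition
\begin{equation}
H-\xi^{-M_1}g\quad\text{is holomorphic on }\mathbb{C}\setminus(-\infty,-1].
\label{gff}
\end{equation}

These blocks differ from the scalar blocks at $z=\Delta+n$ by terms that map $V_l$ into
$V_{l+1}$, and the sequence $\Delta+n$ has density $1$. The proof of (A) applies unchanged.
Every regular surface spectrum with $D\geq1$ is therefore realized by a solution with
$a_0=0$. Wick's theorem extends it to $n$-point functions of the form (\ref{npt}).

We now show that $D<1$ is impossible. Suppose the contrary. Put $q=\Delta-\mu$, so that
$2q\notin\mathbb{Z}$, and let
\begin{equation}
X_q(\sigma)=n(q)\,(4\xi)^{-q}=n(q)\,e^{-q\sigma}(1-e^{-\sigma})^{-2q},\qquad
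n(q)=\frac1{2\Gamma(1-2q)\sin\pi q}.
\end{equation}
Integrating along horizontal rays in the $\xi$-plane shows that ${\cal W}$ maps the function
(\ref{gff}) to a function holomorphic on the same domain. By (\ref{forms}) and (\ref{abel}),
the differences $\epsilon_k(A)-\partial_\Delta^k[\gamma(\Delta)(4\xi)^{-q}]$ are then
holomorphic there, for $k=0,1$. Both $\gamma(\Delta)$ and $n(q)$ are finite and nonzero.
Hence there are linear combinations $A_0,A_1$ of $\epsilon_0(A)$ and $\epsilon_1(A)$ such that
\[
E_k=A_k-\partial_q^kX_q
\]
is an even holomorphic function of $\sigma$ for $|\im\sigma|<\pi$. For $\re\sigma>0$ it is a
convergent series like (\ref{A}), with exponents $\zeta_j$ and $q+n$.

For $|b|<\pi$ we define
\begin{equation}
r_k(z)=\int_{ib}^{ib+\infty}E_k(\sigma)e^{z\sigma}d\sigma
+\int_{ib-\infty}^{ib}E_k(\sigma)e^{z\sigma}d\sigma .
\end{equation}
Each integral converges in a half-plane and is continued meromorphically by integrating its
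tail term by term. By Cauchy's theorem the sum is independent of $b$, and the choice $b=0$
shows that it is even in $z$. Let $\re z\geq t_0$, with $t_0$ large. The second integral is
then holomorphic and $O(e^{-b\im z})$. We split the first at $\sigma=ib+1$, and give $b$ the
sign of $\im z$. This yields, for every $b\in(0,\pi)$,
\begin{equation}
|r_k(z)|\leq Ce^{\re z-b|\im z|}
\label{rbound}
\end{equation}
outside small discs around the points $\zeta_j$ and $q+n$.

A term $\sigma^ie^{-\zeta\sigma}$ of $E_k$ gives $r_k$ the principal part
$i!/(\zeta-z)^{i+1}$. The principal parts which $X_q$ would give in this half-plane are those
of the even function
\begin{equation}
Y(z)=n(q)\big[{\rm B}(q-z,1-2q)+{\rm B}(q+z,1-2q)\big]
=\frac{\cos\pi z}{\pi}\,\Gamma(q+z)\Gamma(q-z),
\end{equation}
where ${\rm B}$ is Euler's beta function. Hence $Y_k=\partial_q^kY+r_k$ is even, and for
$\re z\geq t_0$ it has poles only at the $\zeta_j$, of order at most $m_j$.

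Put $G(z)=\Gamma(q+z)/\Gamma(1-q+z)$, so that $Y=G\cos\pi z/\sin\pi(q-z)$. We combine the two
members of the cell into
\begin{equation}
Z=\frac{\cos\pi q\,\big(Y_1-Y_0\,\partial_q\log G\big)+\pi\sin\pi q\;Y_0}{\pi G}-1 .
\end{equation}
If the $r_k$ are omitted, direct calculation reduces $Z$ to $-\cos^2\pi q/\sin^2\pi(q-z)$.
For $\re z\geq t_0$ the functions $1/G$ and $\partial_q\log G$ are holomorphic and
polynomially bounded. So $Z$ obeys (\ref{rbound}) up to a power of $|z|$.

Choose $b$ with $\pi D<b<\pi$. The product $LZ$ is holomorphic for $\re z\geq t_0$. It is of
exponential type by (\ref{L}) and the maximum principle, since small discs overlap at most in
pairs. It also decreases exponentially along the line $\re z=t_0$. By Carlson's theorem a
function with these properties vanishes identically \cite[\S5.8]{Tit}. Therefore, on the whole
plane,
\begin{equation}
Y_1=\big[\psi(q+z)+\psi(1-q+z)-\pi\tan\pi q\big]Y_0+\frac{\pi G(z)}{\cos\pi q},
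\end{equation}
where $\psi=\Gamma'/\Gamma$. We subtract the same equation at $-z$. Since $Y_0$ and $Y_1$ are
even, the reflection formulas for $\psi$ and $\Gamma$ give
\[
\frac{\pi\sin2\pi z}{\sin\pi(q+z)\,\sin\pi(q-z)}\,Y_0=2\sin\pi z\;\Gamma(q+z)\Gamma(q-z),
\]
that is,
\begin{equation}
Y_0(z)=\frac{\pi}{\cos\pi z\;\Gamma(1-q+z)\,\Gamma(1-q-z)} .
\end{equation}
This has a pole at every large $z\in\mathbb{Z}+\frac12$. All these points must be among the
$\zeta_j$, which contradicts $D<1$. We conclude:

\medskip\noindent
{\bf (C)} \emph{Let $\Phi$ be a logarithmic generalized free field with $d\geq2$, $R\geq2$ and
$2\Delta\notin\mathbb{Z}$. A regular spectrum is the surface spectrum of a solution of its
crossing equation if and only if $D\geq1$.}
\medskip

For an ordinary generalized free field, the Neumann and Dirichlet solutions
$\xi^{-\Delta}\pm(1+\xi)^{-\Delta}$ have $D=1/2$ \cite{LRR,MRZ}. A single logarithmic partner
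thus forces twice this density, and further partners force no more.

These results use only the global conformal group and the two-point function, so a solution
supplied by (A) need not extend to an interacting theory. We have required convergence of both
expansions but not the bound at $\xi=-1$ which \cite{MRZ} derives from unitarity, and we do not
know when our solutions can be chosen to obey it. The optimality of the bulk condition
$D'\geq1$, and the case $2\Delta\in\mathbb{Z}$ of (C), also remain open. By (A), fixing an
individual surface exponent in a dense spectrum requires further input, such as singular
vectors, higher correlators or growth conditions.

\end{document}
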